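\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bo}{{\overline o}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\title{Hausdorff measure and Dvoretzky covering\\ for dynamical covering sets}
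\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the points of a self-conformal set that belong to infinitely many shrinking
cylinders placed along a typical orbit of a Gibbs measure. For every monotone shrinking rate
and every $s>0$, we determine the $s$-dimensional Hausdorff measure of this set by an explicit
series test. We also characterise, by a capacity condition, the compact sets of codes that
are covered completely. For Bernoulli measures this gives an explicit necessary and
sufficient condition for covering the whole attractor. These results contain the theorem of
B\'ar\'any, Koivusalo and Troscheit on self-similar sets and decide all of its critical cases.
The same proof shows that arcs centred along a typical orbit of $x\mapsto Nx \bmod 1$ cover the
circle exactly when Shepp's condition holds. The methods are ballot estimates, energy
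estimates and a comparison of Poisson coverings.
\end{abstract}

\section{Introduction}

A finite family of contractions $\{f_1,\dots,f_N\}$ of $\bbR^d$ is called an \emph{iterated
function system (IFS)}. Its attractor is the non-empty compact set with
$\Lambda=\bigcup_if_i(\Lambda)$, and it is called \emph{self-similar} or \emph{self-conformal}
when the maps are similarities or conformal maps. The inverses of the $f_i$ are the branches of
an expanding map on $\Lambda$. If shrinking targets are placed along an orbit of this map, the
points that lie in infinitely many of them form a \emph{dynamical covering set}.

The model for this construction is Dvoretzky's problem \cite{Dvo56}, in which arcs of
non-increasing lengths $l_k$ are placed on the circle independently and uniformly. There the
basic questions have exact answers for all sequences of lengths. Shepp \cite{She72} proved that
the circle is almost surely covered infinitely often if and only if
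\begin{equation}\label{eq:shepp}
  \sum_{n=1}^\infty n^{-2}\exp(l_1+\dots+l_n)=\infty .
\end{equation}
Kahane \cite{Kah90} characterised the covered compact sets by a capacity, and Durand
\cite{Dur10} found the Hausdorff measures of the covering set. Recently, Anttila and Myllyoja
\cite{AM26} extended Kahane's theorem to arbitrary distributions on the line, and Zhou
\cite{Zho26} extended Shepp's theorem to balls in tori. For dimension results with general
distributions see \cite{JMS25}. In all of these works the centres are independent.

Less is known for centres on an orbit. Dimensions and critical exponents for interval maps were
found in \cite{FST13,LS13,PR17}. For lacunary sequences $(q_k)$, Hauke, Shubin, Stefanescu and
Zafeiropoulos \cite{HSSZ26} proved that arcs of length $c/k$ centred at $q_kx$ almost surely
cover the circle when $c$ is large, and do not when $c$ is small. The work closest to ours is
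that of B\'ar\'any, Koivusalo and Troscheit \cite{BKT25}. They consider a self-similar set with
the open set condition, a Bernoulli measure, and cylinder targets of length $\ell(k)$ with
$\liminf\ell(k)/\log k=1/\alpha$. They compute the Hausdorff dimension of the covering set as a
function of $\alpha$, and find the thresholds $\alpha_1$ for full measure and $\alpha_2$ for
complete covering. Their theorem does not give the Hausdorff measure at the dimension when
$\alpha\le\alpha_1$, and does not decide covering when $\alpha=\alpha_2$.

In this article we replace the conditions on the exponent $\alpha$ by necessary and sufficient
conditions on the function $\ell$ itself. We assume nothing about $\ell$ except that it
increases to infinity, and we allow self-conformal sets and Gibbs measures.

\subsection{Main results}

Let $N\ge2$, and let $f_1,\dots,f_N$ be injective $C^{1+\gamma}$ conformal maps of a bounded
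connected open set $V\subset\bbR^d$, with $\overline{f_i(V)}\subset V$ and
$0<\inf|f_i'|\le\sup|f_i'|<1$. We assume the open set condition: the images $f_i(U)$ of some
non-empty open set $U\subset V$ are disjoint subsets of $U$.

Let $\Sigma=\{1,\dots,N\}^\bbN$, with left shift $\sigma$ and coding map
$\pi\colon\Sigma\to\Lambda$. We write $\Sigma_n$ for the words of length $n$, $\Sigma_*$ for all
finite words, $[w]$ for the cylinder of $w$, $x|_n$ for the prefix of length $n$, and
$x\wedge y$ for the longest common prefix. Let $P$ denote topological pressure and $S_n$ the
Birkhoff sum, and put $\psi(x)=\log|f'_{x_1}(\pi\sigma x)|$. Then $s_0=\dim_H\Lambda$ solves
$P(s_0\psi)=0$. We denote the Gibbs measure of $s_0\psi$ by $\bbQ_0$.

Fix a H\"older function $\varphi$ on $\Sigma$ with $P(\varphi)=0$, and let $\mu$ be its
invariant Gibbs measure. The choice $\varphi(x)=\log p_{x_1}$ gives the Bernoulli measure of a
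positive probability vector $(p_1,\dots,p_N)$. The point $\bo$ is always chosen according to
$\mu$.

\begin{definition}
Let $\ell\colon\bbN\to\bbN$ be non-decreasing and unbounded. The \textbf{target words} are
$\bo_k=(\sigma^k\bo)|_{\ell(k)}$, and the \textbf{dynamical covering set} is
\[
  R(\bo,\ell)=\pi(\cR(\bo,\ell)),\qquad\text{where}\quad
  \cR(\bo,\ell)=\limsup_{k\to\infty}\,[\bo_k].
\]
We write $M_n=\#\ell^{-1}(n)$ for the number of targets of length $n$.
\end{definition}

For $0<s<s_0$ let
\[
  \Pi(t)=P(s\psi+t\varphi),\qquad \Delta=\Delta(s)=\Pi(1)-\Pi'(1).
\]
If $\Delta\ge0$, put $q=1$. If $\Delta<0$, let $q\in(0,1)$ be the unique root of
$\Pi(q)=q\Pi'(q)$; see Section~\ref{sec:walk}. Set
\[
  \alpha(s)=-\frac{\Pi(q)}q,\qquad
  \kappa=\begin{cases}0&\text{if }\Delta>0,\\ 1/2&\text{if }\Delta=0,\\
  3/2&\text{if }\Delta<0.\end{cases}
\]

\begin{theorem}\label{thm:A}
Let $0<s<s_0$. For every $\ell$, almost surely
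\[
  \cH^s(R(\bo,\ell))=0\quad\text{or}\quad\cH^s(R(\bo,\ell))=\infty
\]
according as the series
\begin{equation}\label{eq:seriesA}
  \sum_{n=1}^\infty n^{-\kappa}\bigl(M_ne^{-\alpha(s)n}\bigr)^q
\end{equation}
converges or diverges.
\end{theorem}

For $s=s_0$, let $\alpha_1=-\int\varphi\,d\bbQ_0$ and
$\varsigma^2=\lim_n\frac1n\int(S_n\varphi+n\alpha_1)^2d\bbQ_0$. We have $\varsigma>0$ unless
$\mu$ is the uniform Bernoulli measure. For $h\in\bbN$ let
\[
  \cZ_h=\Bigl\{\lfloor h\log n\rfloor: n\in\bbN,\
  M_n\ge\exp\bigl(\alpha_1n-\varsigma\sqrt{2hn}\bigr)\Bigr\}.
\]

\begin{theorem}\label{thm:B}
Suppose that $\varsigma>0$. For every $\ell$, almost surely $\cH^{s_0}(R(\bo,\ell))=0$ or
$\cH^{s_0}(R(\bo,\ell))=\cH^{s_0}(\Lambda)$ according as
\begin{equation}\label{eq:seriesB}
  \sum_{h=1}^\infty h^{-1/2}e^{-h}\,\#\cZ_h
\end{equation}
is finite or infinite. If $\varsigma=0$, the same holds with the series $\sum_nM_nN^{-n}$.
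\end{theorem}

Both theorems also hold for the set $\widehat R(\bo,\ell)\subset\Lambda$ obtained by replacing
$\pi[\bo_k]$ with the closed ball in $\Lambda$ of centre $\pi(\sigma^k\bo)$ and radius
$b\diam\pi[\bo_k]$, for any fixed $b\ge1$.

We turn to complete covering. For a Bernoulli measure let $p_{\min}=\min_ip_i$, and put
\[
  m=\#\{i:p_i=p_{\min}\},\qquad \Gamma_n=\sum_{j\le n}M_j\,p_{\min}^{\,j}.
\]
If $m=1$, let $\tau>1$ be the ratio of the second smallest probability to $p_{\min}$.

\begin{theorem}\label{thm:C}
Let $\mu$ be a Bernoulli measure. For every $\ell$, almost surely $R(\bo,\ell)=\Lambda$ if the
following condition holds, and almost surely $R(\bo,\ell)\ne\Lambda$ if it fails.
\begin{enumerate}
\item[(i)] When $m\ge2$: $\ \sum_nm^{-n}e^{\Gamma_n}=\infty$.
\item[(ii)] When $m=1$: there is no sequence of integers $n_i\to\infty$ with
  $\tau^i\,\Gamma_{n_{i+1}}=O(\log n_i)$.
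\end{enumerate}
\end{theorem}

This comes from a general criterion, which we prove in two settings at once.
\begin{enumerate}
\item[(S)] $X=\Sigma$ with $d(x,y)=N^{-|x\wedge y|-1}$, $T=\sigma$, $\mu$ is any Gibbs measure
  as above, and $r_k=N^{-\ell(k)}$.
\item[(C)] $X=\bbR/\bbZ$, $Tx=Nx$, $\mu$ is Lebesgue measure, and $(r_k)$ is any positive
  non-increasing sequence tending to $0$.
\end{enumerate}
Let $B_k(x)$ be the open ball of radius $r_k$ about $x$, so that $B_k(T^k\bo)=[\bo_k]$ in (S).
The \emph{energy} of a measure $\nu$ on $X$ is $\iint e^{H(x,y)}d\nu(x)d\nu(y)$, where
\[
  H(x,y)=\sum_{k=1}^\infty\mu\bigl(B_k(x)\cap B_k(y)\bigr).
\]

\begin{theorem}\label{thm:D}
In either setting, let $K\subset X$ be compact. The probability that
$K\subset\limsup_kB_k(T^k\bo)$ is $0$ if $K$ carries a probability measure of finite energy,
and is $1$ otherwise.
\end{theorem}

This is the kernel that governs independent centres in \cite{Kah90,AM26}. When the pieces
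$f_i(\Lambda)$ are disjoint, $\pi$ is injective, and Theorem~\ref{thm:D} decides whether
$R(\bo,\ell)=\Lambda$ for every Gibbs measure. On the circle it gives the following.

\begin{corollary}\label{cor:shepp}
Let $l_k\downarrow0$. For Lebesgue almost every $x$, the open arcs of length $l_k$ centred at
$N^kx$ cover every point of $\bbR/\bbZ$ infinitely often if and only if \eqref{eq:shepp} holds.
In particular, the lengths $c/k$ give a covering if and only if $c\ge1$.
\end{corollary}

\subsection{Discussion for different values of \texorpdfstring{$\alpha$}{alpha}}

Let $P_\alpha(t)$ be the root $s$ of $P(s\psi+t(\varphi+\alpha))=0$, and let
$s(\alpha)=\min_{t\in[0,1]}P_\alpha(t)$. For similarities and Bernoulli measures, the next
statement is the main theorem of \cite{BKT25}.

\begin{corollary}\label{cor:dim}
Suppose that $\liminf_k\ell(k)/\log k=1/\alpha\in(0,\infty)$. Then almost surely
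$\dim_HR(\bo,\ell)=s(\alpha)$, and $R(\bo,\ell)$ has full $\cH^{s_0}$-measure if
$\alpha>\alpha_1$. If $\mu$ is Bernoulli and $\alpha_2=-\log p_{\min}$, then almost surely
$R(\bo,\ell)=\Lambda$ if $\alpha>\alpha_2$ and $R(\bo,\ell)\ne\Lambda$ if $\alpha<\alpha_2$.
\end{corollary}

We now give examples of the behaviour that $\alpha$ does not determine.

Suppose first that $s=s(\alpha)<s_0$ and $M_n\asymp n^be^{\alpha n}$. Then $\alpha(s)=\alpha$,
and $\cH^s(R(\bo,\ell))$ is infinite exactly when
\[
  b\ge-1\quad(\Delta>0),\qquad b\ge-\tfrac12\quad(\Delta=0),\qquad
  b\ge\tfrac1{2q}\quad(\Delta<0).
\]
The three cases correspond to the pressure part of \cite{BKT25}, its boundary, and the spectral
part. For $\ell(k)=\lceil\alpha^{-1}\log(k+1)\rceil$ we have $b=0$, so the measure is infinite
in the first two cases and zero in the third.

At $\alpha=\alpha_1$ the transition takes place on the scale of the law of the iterated
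logarithm. If
\[
  \log M_n=\alpha_1n-\varsigma\sqrt{n(2\log\log n+b\log\log\log n)}+O(1),
\]
then $\#\cZ_h\asymp h^{1-b/2}e^h$ for large $h$, and the measure is full exactly when $b\le3$.

At $\alpha=\alpha_2$, the choice $\ell(k)=\lceil\alpha_2^{-1}\log(k+1)\rceil$ gives
$\Gamma_n=(1-p_{\min})n+O(1)$. So $\Lambda$ is covered exactly when $\log m\le1-p_{\min}$. For
$m=1$ the transition occurs at a much slower growth of $\Gamma_n$. If $b>0$ and
\[
  \Gamma_n\asymp\log n\cdot\exp\bigl(-b\sqrt{\log\log n}\bigr),
\]
then $\Lambda$ is covered exactly when $b<\sqrt{8\log\tau}$. To see this, put
$v_i=\sqrt{\log\log n_i}$. The bound in (ii) becomes
$v_{i+1}^2-v_i^2\le bv_{i+1}-i\log\tau+O(1)$. If $b^2\ge8\log\tau$, then $v_i=bi/4$ is a
solution. Conversely, summing over $i$ shows that $z=\limsup v_i/i$ is finite and satisfies
$2z^2\le bz-\log\tau$, which forces $b^2\ge8\log\tau$.

We do not treat gauge functions other than powers. Nor do we give an exact criterion for
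$\widehat R(\bo,\ell)=\Lambda$, or for $R(\bo,\ell)=\Lambda$ when $\mu$ is not Bernoulli and
$\pi$ is not injective.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} proves ballot estimates for the walk $\log\mu[x|_n]+\alpha(s)n$.
Sections~\ref{sec:upper} and~\ref{sec:lower} use them for the two halves of
Theorem~\ref{thm:A}. The barriers are adapted from the theory of the branching random walk
\cite{AS14,Hu15}, and the exponents $0,1/2,3/2$ are those known for subcritical branching
processes in random environment \cite{GKV03}. Section~\ref{sec:full} reduces
Theorem~\ref{thm:B} to a form of the Kolmogorov--Erd\H os test \cite{Erd42} for irregular
boundaries. Section~\ref{sec:cover} proves Theorem~\ref{thm:D}. Its main step is to show that
the clustering of targets along an orbit can only help covering, once overlapping targets are
suitably discounted. Section~\ref{sec:bernoulli} evaluates the criterion for Bernoulli
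measures, and Section~\ref{sec:complete} completes the proofs.

\section{Preliminaries and the study of the associated walk}\label{sec:prelim}

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The constants
$C,c>0$ may change from line to line.

\subsection{Gibbs measures}

We use the following standard facts \cite{Bow75,PP90}. The Gibbs measure $\eta$ of a H\"older
function $\phi$ satisfies $\eta[x|_n]\asymp\exp(S_n\phi(x)-nP(\phi))$. There is $\theta<1$ such
that, for all words $u$, Borel sets $A$ and $g\ge0$,
\begin{equation}\label{eq:mix}
\begin{gathered}
  \eta[u]\lesssim\theta^{|u|},\qquad
  \eta([u]\cap\sigma^{-|u|-g}A)\asymp\eta[u]\eta(A),\\
  \eta([u]\cap\sigma^{-|u|-g}A)=(1+O(\theta^g))\,\eta[u]\eta(A).
\end{gathered}
\end{equation}
So the measure of a set of concatenations can be estimated one factor at a time, and tail
events have measure $0$ or $1$.

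For H\"older $F$ the map $t\mapsto P(\phi+tF)$ is analytic. Its first two derivatives at $0$
are $\int F\,d\eta$ and the asymptotic variance $v^2$ of $F$, and $v=0$ exactly when $F$ is
cohomologous to a constant. Suppose that $\int F\,d\eta=0$ and $v>0$. The Berry--Esseen theorem
\cite{CP90} says that the distribution function of $S_nF/(v\sqrt n)$ is uniformly within
$O(n^{-1/2})$ of the standard normal one. The invariance principle \cite{DP84} says that, on an
extended probability space, $S_nF=vB(n)+O(n^{1/2-\epsilon})$ almost surely, for a standard
Brownian motion $B$ and some $\epsilon>0$.

Put $\lambda_w=\bbQ_0[w]^{1/s_0}$. By bounded distortion and the open set condition,
$\diam\pi[w]\asymp\lambda_w$, and a set of diameter $r$ meets a bounded number of the sets
$\pi[w]$ with $w$ minimal subject to $\lambda_w\le r$; see \cite{PRSS01}. Hence the fibres of
$\pi$ have bounded cardinality, and for $E\subset\Sigma$
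\begin{equation}\label{eq:net}
  \cH^s(\pi E)\asymp\lim_{n\to\infty}\inf\Bigl\{\sum_i\lambda_{u_i}^s:
  E\subset\bigcup_i[u_i],\ |u_i|\ge n\Bigr\}.
\end{equation}
In particular, $\cH^{s_0}(\pi E)\asymp\bbQ_0(E)$ for Borel sets $E$.

\begin{lemma}\label{lem:hit}
Let $A_k$ be a cylinder of length $\ell(k)$, for each $k$ in a finite set. The probability that
$\sigma^k\bo\in A_k$ for at least one of these $k$ is $\gtrsim\min\{1,\sum_k\mu(A_k)\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:mix},
$\mu(A_k\cap\sigma^{-j}A_{k+j})\lesssim(\theta^j+\mu(A_k))\mu(A_{k+j})$. So the number $Z$ of
such $k$ satisfies $\bbE Z^2\lesssim\bbE Z+(\bbE Z)^2$. Now use
$\bbP(Z>0)\ge(\bbE Z)^2/\bbE Z^2$.
\end{proof}

\subsection{Ballot estimates}\label{sec:walk}

Fix $0<s<s_0$ until the end of Section~\ref{sec:lower}. We have $\Pi(0)>0>\Pi(1)$. The function
$\Pi(t)-t\Pi'(t)$ is positive at $0$ and has derivative $-t\Pi''(t)$. If $\Delta\le0$, then
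$\Pi$ is not affine, so $\varphi$ is not cohomologous to a constant and $\Pi''>0$. Thus $q$ is
well defined, and in all cases
\begin{equation}\label{eq:alphas}
  \alpha(s)=\max_{0<t\le1}\frac{-\Pi(t)}t>0 .
\end{equation}
Write $\alpha=\alpha(s)$ and $F=\varphi+\alpha$. Let $\bbQ$ be the Gibbs measure of $s\psi+qF$,
a function of pressure zero, and let $\bbQ^n$ be the induced distribution on $\Sigma_n$. Put
$W(w)=\log\mu[w]+\alpha|w|$. Then $W(x|_n)=S_nF(x)+O(1)$, and
\begin{equation}\label{eq:tilt}
  W(uv)=W(u)+W(v)+O(1),\qquad \lambda_w^s\asymp\bbQ[w]\,e^{-qW(w)}.
\end{equation}
The drift $\int F\,d\bbQ=\Pi'(q)+\alpha$ equals $-\Delta$ if $\Delta>0$. If $\Delta\le0$, the
drift is zero and the variance is positive, so the Berry--Esseen theorem gives
\begin{equation}\label{eq:conc}
  \sup_t\bbQ^n(|W-t|\le1)\lesssim(1+n)^{-1/2}.
\end{equation}
For $w\in\Sigma_n$ write $W_j=W(w|_j)$, and let
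\[
  W^+(w)=\max_{0\le j\le n}W_j,\qquad W^-(w)=\max_{0\le j\le n}(W_j-W_n).
\]
The next three lemmas are classical for independent increments, and related asymptotics for
Gibbs measures appear in \cite{GQX24}. We prove the uniform versions that we need, which
require no non-lattice assumption.

\begin{lemma}\label{lem:persist}
Suppose that $\Delta\le0$. For $a\ge0$ we have $\bbQ^n(W^\pm\le a)\lesssim(1+a)(1+n)^{-1/2}$.
Moreover, there are $K,\delta>0$ such that for large $n$
\[
  \bbQ^n\bigl(W^\pm\le K,\ \delta\sqrt n\le\mp W\le\sqrt n/\delta\bigr)\gtrsim n^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_n$ be generated by the first $n$ digits. By H\"older continuity and
\eqref{eq:mix}, the martingale $\sum_{j\ge0}\bbE_\bbQ(F\circ\sigma^j\mid\mathcal F_n)$ starts at
$0$ and equals $S_nF+O(1)$. Let $Y_i$ be its value at time $pi$. For a large fixed $p$, the
increments of $Y$ are bounded and, by \eqref{eq:mix}, have conditional variance at least
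$cp-C\ge1$. It suffices to prove the claims about $W^+$ for $Y$.

Let $\zeta$ be the exit time from $[-\sqrt i,a]$. Optional stopping gives
\[
  \bbQ(Y_\zeta<-\sqrt i)\le(a+C)/\sqrt i,\qquad
  \bbE_\bbQ\zeta\le\bbE_\bbQ Y_\zeta^2\le(a+C)(\sqrt i+C).
\]
If $\max_{j\le i}Y_j\le a$, then $Y_\zeta<-\sqrt i$ or $\zeta>i$. This proves the upper bound.

Now let $\xi$ be the first time at which $Y\ge1$, and put $Z=(1-Y_i)\one\{\xi>i\}$. Optional
stopping and the upper bound give
\[
  \bbE_\bbQ Z\ge1,\qquad\bbQ(Z>0)\lesssim i^{-1/2},\qquad
  \bbE_\bbQ Z^2\le1+C\,\bbE_\bbQ\min\{i,\xi\}\lesssim\sqrt i.
\]
So the events $Z<\delta\sqrt i$ and $Z>\sqrt i/\delta$ contribute $O(\delta)$ to $\bbE_\bbQ Z$.
For small $\delta$ we get $\bbQ(\delta\sqrt i\le Z\le\sqrt i/\delta)\ge\delta/(2\sqrt i)$.

For $W^-$, pass to the two-sided extension of $\bbQ$ and read the digits from right to left.
The same proof applies to the martingale
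$-\sum_{j\ge1}\bbE_\bbQ(F\circ\sigma^{-j}\mid x_{-n+1},\dots,x_0)$.
\end{proof}

\begin{lemma}\label{lem:ballot}
Suppose that $\Delta\le0$, and fix $A\ge0$. For $a,b\ge0$ and $t\in\bbR$, the words of length
$n$ with
\[
  W_j\le a\ \ (j\le n/4),\qquad W_j-W_n\le b+A\log(1+n-j)\ \ (j\ge3n/4),\qquad|W_n-t|\le1
\]
have $\bbQ^n$-measure $\lesssim(1+a)(1+b)^2(1+n)^{-3/2}$.
\end{lemma}

\begin{proof}
First let $A=0$. Apply Lemma~\ref{lem:persist} to the first and last quarters of the word.
Given these, apply \eqref{eq:conc} to the middle part. This gives the bound
$C(1+a)(1+b)(1+n)^{-3/2}$.

For general $A$, the same splitting works once we show that
\[
  \bbQ^n\bigl(W_j-W_n\le b+A\log(1+n-j)\text{ for all }j\bigr)\lesssim(1+b)^2(1+n)^{-1/2}.
\]
Split such a word as $uv$ at a maximum of $W_j$, and put $i=|v|$ and $b_i=b+A\log(1+i)$. Then
$W^-(u)=0$, $W^+(v)\le C$ and $W(v)\ge-b_i-C$. By Lemma~\ref{lem:persist} and the case $A=0$,
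the measure is at most
\[
  C\sum_{i=0}^n(1+n-i)^{-1/2}(1+b_i)^2(1+i)^{-3/2}\lesssim(1+b)^2(1+n)^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:good}
Suppose that $\Delta\le0$. There is $K$ such that, for large $n$ and
$0\le a\le\frac3{2q}\log n$, the set
\[
  G_n(a)=\{w\in\Sigma_n: W^+(w)\le K,\ \ W_j\le K-a\text{ for }j>n/2,\ \ W_n\ge-a\}
\]
satisfies $\bbQ^n(G_n(a))\gtrsim n^{-3/2}$.
\end{lemma}

\begin{proof}
By the Berry--Esseen theorem there is $K_1$ with $\bbQ^r(W\in[y,y+K_1])\ge2r^{-1/2}$ for large
$r$ and $|y|\le\sqrt r$. If such a word has $\max_j|W_j|>D\sqrt r$, then one of its halves has
$\max_j|W_j|>D\sqrt r/3$. By Doob's inequality these halves have measure $O(D^{-2})$, and
\eqref{eq:conc} applies to the other half. So for a large constant $D$,
\begin{equation}\label{eq:bridge}
  \bbQ^r\bigl(W\in[y,y+K_1],\ \max_j|W_j|\le D\sqrt r\bigr)\ge r^{-1/2}.
\end{equation}

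We construct words $w=uvv'u'$ with $|u|=|u'|=\lfloor n/4\rfloor$ and
$|v'|=\lfloor\epsilon^2n\rfloor$. By Lemma~\ref{lem:persist}, with $\delta$ decreased, we can
choose $u$ and $u'$ from sets of measure $\gtrsim n^{-1/2}$ so that $W^+(u),W^-(u')\le C$ and
$-W(u),W(u')\in[\delta\sqrt n,\sqrt n/\delta]$. Put $t=-a-W(u')$. By the invariance principle,
for a set of $v$ of measure at least $c(\epsilon)$, the path $W(u)+W(v|_j)$ stays within
$\epsilon\sqrt n/2$ of the line segment from $W(u)$ to $t$. By \eqref{eq:bridge}, a set of $v'$
of measure $\gtrsim n^{-1/2}$ then gives $-a\le W(w)\le-a+C$.

Along $vv'$ we have $W_j\le(-\delta+\epsilon+D\epsilon)\sqrt n+C\le-a$, if $\epsilon$ is small
and $n$ is large. Along $u'$ we have $W_j\le W_n+C$. So $w\in G_n(a)$ for a suitable $K$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $K$ be fixed and large. If $\Delta\ge0$, then $\bbQ^n(W^+\le K)\asymp n^{-\kappa}$. For
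every value of $\Delta$,
\[
  \sum_{|u|=j,\ W^+(u)\le K}\bbQ[u]\,e^{qW(u)}(1+|W(u)|)^2\lesssim(1+j)^{-3/2}.
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:persist} if $\Delta=0$, and from the ergodic
theorem if $\Delta>0$. If $\Delta\le0$, the words in the sum with $K-W(u)\in[i,i+1)$ have
measure $\lesssim(1+i)^2(1+j)^{-3/2}$ by Lemma~\ref{lem:ballot}, and we sum over $i$. If
$\Delta>0$, then $q=1$, and for $0<t<1$ the sum is at most a constant times
\[
  \sum_{|u|=j}\bbQ[u]e^{tW(u)}\asymp\exp\bigl(j(\Pi(1+t)+(1+t)\alpha)\bigr).
\]
The coefficient of $j$ vanishes at $t=0$ and has derivative $-\Delta$ there, so it is negative
for small $t$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Covering each target by itself is wasteful. We cover it instead by a prefix at which the walk
is unusually high, whenever there is one.

\begin{proposition}\label{prop:upper}
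Suppose that \eqref{eq:seriesA} converges. Then almost surely, for every $\epsilon>0$, there is
$\mathcal U\subset\Sigma_*$ with $\sum_{u\in\mathcal U}\lambda_u^s<\epsilon$ such that all but
finitely many $\bo_k$ have a prefix in $\mathcal U$.
\end{proposition}

\begin{proof}
Call $\sum\lambda_u^s$ the cost of a family of words. The minimal words with $W(u)>K$ have
disjoint cylinders, so by \eqref{eq:tilt} their cost is at most $Ce^{-qK}$, with $C$
independent of $K$. They account for all target words with $W^+>K$. It therefore suffices to do
the following for each fixed large integer $K$: for large $n$, find a random family
$\mathcal U_n$ containing a prefix of every target word of length $n$ with $W^+\le K$, so that
the expected costs are summable in $n$. Constants may now depend on $K$.

If $\Delta\ge0$, take these target words themselves. By \eqref{eq:tilt} and
Lemma~\ref{lem:sum}, the expected cost is at most
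\[
  M_n\sum_{|w|=n,\ W^+(w)\le K}\mu[w]\lambda_w^s
  \asymp M_ne^{-\alpha n}\,\bbQ^n(W^+\le K)\asymp n^{-\kappa}M_ne^{-\alpha n}.
\]

Let $\Delta<0$. Put $e^{a_n}=\max\{1,M_ne^{-\alpha n}\}$ and $\epsilon_n=n^{-3/2}e^{qa_n}$, so
that $\sum\epsilon_n<\infty$. Consider the barrier
\[
  b_j=-a_n+\tfrac2q\log(1+n-j),\qquad 0\le j\le n.
\]
For large $n$ we have $a_n\le\frac3{2q}\log n$, and hence $b_j>K$ for $j\le n/2$.

Put into $\mathcal U_n$ every word $u$ with $|u|\le n$ and $W^+(u)\le K$ whose walk first
exceeds the barrier at time $j=|u|$. For such a word $j>n/2$, $W_j=b_j+O(1)$, and
$W_i-W_j\le b_i-b_j\le\frac2q\log(1+j-i)$ for $i<j$. By Lemma~\ref{lem:ballot} and
\eqref{eq:tilt}, these words cost at most
\[
  C\sum_{n/2<j\le n}n^{-3/2}e^{-qb_j}=C\epsilon_n\sum_{n/2<j\le n}(1+n-j)^{-2}\lesssim\epsilon_n .
\]

Add to $\mathcal U_n$ the target words $w\in\Sigma_n$ with $W^+(w)\le K$ that never exceed the
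barrier. Group the possible $w$ by the integer $i\ge0$ with $-a_n-W(w)\in[i,i+1)$. By
Lemma~\ref{lem:ballot}, the $i$th group has $\bbQ^n$-measure $\lesssim(1+i)^2n^{-3/2}$. Each of
its words has $\lambda_w^s\asymp\bbQ[w]e^{q(a_n+i)}$, and is a target word with probability at
most $M_n\mu[w]\le e^{-i}$. Since $q<1$, the expected cost is
$\lesssim\epsilon_n\sum_i(1+i)^2e^{-(1-q)i}\lesssim\epsilon_n$.
\end{proof}

\section{Lower bounds for \texorpdfstring{$s<s_0$}{s<s0}}\label{sec:lower}

\subsection{Energy estimates and the Cantor subset}

For $E\subset\Sigma$, let $\cM(E)$ be the infimum of $\sum_i\lambda_{u_i}^s$ over all covers of
$E$ by cylinders $[u_i]$. By \eqref{eq:mix}, $\cM(uE)\asymp\lambda_u^s\cM(E)$ for every word
$u$. A \emph{weight} is a finitely supported function $\rho\colon\Sigma_*\to[0,\infty)$. We put
\[
  \bar\rho(u)=\sum_{v\in\Sigma_*}\rho(uv),\qquad
  I(\rho,\rho')=\sum_{u\in\Sigma_*}\frac{\bar\rho(u)\bar\rho'(u)}{\lambda_u^s}
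  \asymp\sum_{w,w'}\frac{\rho(w)\rho'(w')}{\lambda_{w\wedge w'}^s},
\]
and $I(\rho)=I(\rho,\rho)$. The total mass of $\rho$ is $\bar\rho(\emptyset)$.

\begin{lemma}\label{lem:energy}
Every weight satisfies
$\bar\rho(\emptyset)^2\lesssim I(\rho)\,\cM\bigl(\bigcup_{\rho(w)>0}[w]\bigr)$.
\end{lemma}

\begin{proof}
Write $\|g\|^2=\sum_ug(u)^2\lambda_u^{-s}$, and let $\eta=\sum_w\rho(w)\bbQ_0(\,\cdot\mid[w])$.
Then $\eta[u]=\bar\rho(u)+\sum_{i\ge1}g_i(u)$, where $g_i(wv)=\rho(w)\bbQ_0[wv]/\bbQ_0[w]$ for
$|v|=i$, and $g_i$ vanishes on words shorter than $i$. We have
\[
  \|g_i\|^2\lesssim\sum_w\rho(w)^2\lambda_w^{-s}\sum_{|v|=i}\lambda_v^{2s_0-s}
  \le I(\rho)\max_{|v|=i}\lambda_v^{s_0-s}.
\]
The maximum decays exponentially, so $\|\eta[\cdot]\|^2\lesssim I(\rho)$. For a cover by
distinct cylinders, the Cauchy--Schwarz inequality gives
$\bar\rho(\emptyset)^2\le(\sum_i\eta[u_i])^2\le\|\eta[\cdot]\|^2\sum_i\lambda_{u_i}^s$.
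\end{proof}

The next lemma is a symbolic form of Falconer's argument for sets with large intersection
\cite{Fal94}.

\begin{lemma}\label{lem:cantor}
Let $U_1,U_2,\ldots\subset\Sigma$ and $c>0$. Suppose that, for all $k$ and $u$, the set
$U_k\cap[u]$ contains a finite union of cylinders $E$ with $\cM(E)\ge c\lambda_u^s$. Then
$\cH^s(\pi\bigcap_kU_k)=\infty$.
\end{lemma}

\begin{proof}
We first improve $c$ to $1$. Given $k$ and $u$, take $n>|u|$ so large that
$c\lambda_v^s\ge\lambda_u^{s-s_0}\bbQ_0[v]$ for all $v\in\Sigma_n$. Let $E$ be the union of the
sets given by the hypothesis for the words $v\in\Sigma_n$ that extend $u$. Consider a cover of
$E$ by disjoint subcylinders of $[u]$. Each cylinder $[w]$ of the cover with $|w|\le n$ costs
$\lambda_w^s\ge\lambda_u^{s-s_0}\bbQ_0[w]$. If $[v]$ lies in none of these, the cylinders
inside $[v]$ cost at least $c\lambda_v^s$. So the total cost is at least
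$\lambda_u^{s-s_0}\bbQ_0[u]=\lambda_u^s$.

Now fix $u$ and put $E_0=[u]$. Write $E_{k-1}$ as a finite disjoint union of cylinders $[v]$.
Form $E_k$ by replacing each $[v]$ with a finite union of cylinders in $U_k\cap[v]$ of content
$\lambda_v^s$. A cover of $E_k$ can be changed into a cover of $E_{k-1}$ at no extra cost, so
$\cM(E_k)=\lambda_u^s$ for all $k$. By compactness $\cM(\bigcap_kE_k)=\lambda_u^s$. Thus
$\cM([u]\cap\bigcap_kU_k)=\lambda_u^s$ for every $u$. Since
$\sum_{|u|=n}\lambda_u^s\to\infty$, the claim follows from \eqref{eq:net}.
\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that \eqref{eq:seriesA} diverges. For every word $u_0$ and every $k_0$ there is a random
weight $\rho$, supported on words $w$ with $u_0w\in\{\bo_k:k\ge k_0\}$, such that
\[
  \bbE\bar\rho(\emptyset)\gtrsim1\qquad\text{and}\qquad\bbE I(\rho)\lesssim1 .
\]
The constants do not depend on $u_0$ or $k_0$.
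\end{proposition}

We prove this separately in the two regions.

\subsection{The region \texorpdfstring{$\Delta\ge0$}{Delta>=0}}

Here $q=1$. Take $K$ as in Lemma~\ref{lem:sum}, let $G_n=\{w\in\Sigma_n:W^+(w)\le K\}$, and let
$\eta_n$ be the weight $\bbQ^n(\,\cdot\mid G_n)$. For $|u|=j\le n$ we have
\[
  \bar\eta_n(u)\lesssim\bbQ[u]\,\one\{W^+(u)\le K\}\,(1+|W(u)|)\Bigl(\frac n{1+n-j}\Bigr)^{\kappa}.
\]
This is immediate if $\Delta>0$, and follows from Lemma~\ref{lem:persist} if $\Delta=0$. By
\eqref{eq:tilt} and Lemma~\ref{lem:sum},
\begin{equation}\label{eq:eta}
  I(\eta_n)\lesssim\sum_{j=0}^n(1+j)^{-3/2}\Bigl(\frac n{1+n-j}\Bigr)^{2\kappa}\lesssim1 .
\end{equation}

For large $k$ put $n_k=\ell(k)-|u_0|$ and
$\epsilon_k=\mu[u_0]e^{-\alpha n_k}\bbQ^{n_k}(G_{n_k})\le1$. The hypothesis says that
$\sum_k\epsilon_k=\infty$. Choose a finite set of large $k\ge k_0$ over which
$1\le\sum\epsilon_k\le2$. Summing over this set, define
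\[
  \rho=\sum_k\rho_k,\qquad\rho_k(w)=\lambda_w^s\,\one\{w\in G_{n_k},\ \bo_k=u_0w\}.
\]
By \eqref{eq:tilt}, $\bbE\rho_k(w)\asymp\epsilon_k\eta_{n_k}(w)$. Hence
$\bbE\bar\rho(\emptyset)\asymp1$.

It remains to estimate $\bbE I(\rho_k,\rho_{k+j})$ for $j\ge0$. If $j\ge\ell(k)$, then
\eqref{eq:mix}, \eqref{eq:eta} and the Cauchy--Schwarz inequality give
\[
  \bbE I(\rho_k,\rho_{k+j})\lesssim\epsilon_k\epsilon_{k+j}\,I(\eta_{n_k},\eta_{n_{k+j}})
  \lesssim\epsilon_k\epsilon_{k+j}.
\]
If $j<\ell(k)$, put $D=\ell(k+j)-|\bo_k\wedge\bo_{k+j}|$. The second expression for $I$ gives
$I(\rho_k,\rho_{k+j})\lesssim\bar\rho_k(\emptyset)e^{-cD}$. If $D<j/2$, then the digits of $\bo$
satisfy $o_{k+j+i}=o_{k+i}$ for $1\le i\le\ell(k)-j/2$. In that case the $\lfloor j/2\rfloor$
digits following the word $\bo_k$ are determined by $\bo_k$. Given $\bo_k$, this has
probability $\lesssim\theta^{j/2}$. So $\bbE I(\rho_k,\rho_{k+j})\lesssim\epsilon_ke^{-cj}$.
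Summing over $k$ and $j$ gives $\bbE I(\rho)\lesssim1$.\qed

\subsection{The region \texorpdfstring{$\Delta<0$}{Delta<0}}

Here we use only words that are hit with probability bounded away from zero. Put
\[
  e^{a_n}=\min\bigl\{\mu[u_0]M_{n+|u_0|}e^{-\alpha n},\ n^{3/(2q)}\bigr\},\qquad
  \epsilon_n=n^{-3/2}e^{qa_n}\le1 .
\]
The series $\sum\epsilon_n$ diverges, and its terms with $a_n<0$ have a finite sum. Choose a
finite set $\mathcal N$ of large $n$ with $a_n\ge0$ such that
$1\le\sum_{n\in\mathcal N}\epsilon_n\le2$. Let $G_n=G_n(a_n)$ be as in Lemma~\ref{lem:good}.
Define the deterministic weight $\eta(w)=e^{qa_n}\bbQ[w]$ for $w\in G_n$ and $n\in\mathcal N$,
with $\eta=0$ elsewhere. Let
\[
  \rho(w)=\eta(w)\,\one\{u_0w\text{ is a target word}\}.
\]
For $w\in G_n$ we have $M_{n+|u_0|}\,\mu[u_0w]\gtrsim e^{a_n+W(w)}\ge1$. So
Lemmas~\ref{lem:hit} and~\ref{lem:good} give
$\bbE\bar\rho(\emptyset)\gtrsim\bar\eta(\emptyset)\gtrsim1$. Since $\rho\le\eta$, it remains to
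show that $I(\eta)\lesssim1$.

Let $u\in\Sigma_j$ be a prefix of a word in $G_n$. Apply Lemma~\ref{lem:ballot} to the words $v$
with $uv\in G_n$. It shows that the contribution of $G_n$ to $\bar\eta(u)$ is at most a constant
times
\begin{align*}
  &\epsilon_n\,\bbQ[u]\,(1+|W(u)|)&&\text{if }j\le n/2,\\
  &e^{qa_n}\,\bbQ[u]\,(1+|W(u)+a_n|)(1+n-j)^{-3/2}&&\text{if }n/2<j\le n.
\end{align*}
Split $\bar\eta(u)=g_1(u)+g_2(u)$ according to these two cases. By \eqref{eq:tilt} and
Lemma~\ref{lem:sum}, $\sum_ug_1(u)^2\lambda_u^{-s}\lesssim1$. For $g_2$, the Cauchy--Schwarz
inequality with the summable weights $(1+n-j)^{-3/2}$ gives
\[
  \sum_ug_2(u)^2\lambda_u^{-s}\lesssim
  \sum_{n\in\mathcal N}e^{qa_n}\sum_{n/2<j\le n}(1+n-j)^{-3/2}\,T_{n,j},
\]
where
\[
  T_{n,j}=\sum_u\bbQ[u]\,e^{q(W(u)+a_n)}(1+|W(u)+a_n|)^2
\]
and $u$ runs over the prefixes of length $j$ of words in $G_n$.

Group these $u$ by the integer $i\ge0$ with $K-a_n-W(u)\in[i,i+1)$. If $j\ge3n/4$, the last
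quarter of $u$ lies beyond time $n/2$, so Lemma~\ref{lem:ballot} applies with $a=K$ and
$b=i+1$. This gives $T_{n,j}\lesssim n^{-3/2}$. For the other $j$ it applies with $b=i+1+a_n$,
and gives $T_{n,j}\lesssim n^{-3/2}\log^2n$. Therefore
\[
  \sum_ug_2(u)^2\lambda_u^{-s}\lesssim\sum_{n\in\mathcal N}\epsilon_n(1+n^{-1/2}\log^2n)\lesssim1.
\]
This completes the proof of Proposition~\ref{prop:lower}.\qed

\section{The case \texorpdfstring{$s=s_0$}{s=s0}}\label{sec:full}

Let $\mathcal D=\{x\in\Sigma:\sum_nM_n\mu[x|_n]=\infty\}$. By the Borel--Cantelli lemma,
Lemma~\ref{lem:hit} and the triviality of tail events, a given $x$ belongs to $\cR(\bo,\ell)$
with probability $\one_{\mathcal D}(x)$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
  \bbQ_0(\cR(\bo,\ell))=\bbQ_0(\mathcal D)\quad\text{almost surely.}
\end{equation}
Changing finitely many digits preserves $\mathcal D$, so $\bbQ_0(\mathcal D)\in\{0,1\}$.

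\begin{proposition}\label{prop:full}
If $\varsigma>0$, then $\bbQ_0(\mathcal D)=1$ if and only if \eqref{eq:seriesB} is infinite.
\end{proposition}

\begin{proof}
Put $\beta_n=(\alpha_1n-\log M_n)/(\varsigma\sqrt n)\in(-\infty,\infty]$, so that
$\cZ_h=\{\lfloor h\log n\rfloor:\beta_n\le\sqrt{2h}\}$. By the invariance principle for
$\bbQ_0$,
\[
  M_n\mu[x|_n]=\exp\bigl(\varsigma\sqrt n\,(\xi_n-\beta_n)+O(n^{1/2-\epsilon})\bigr),
  \qquad\xi_n=B(n)/\sqrt n .
\]
In the convergent case it suffices to show that almost surely $\xi_n\le\beta_n-1/\log n$ for
large $n$. In the divergent case it suffices to show that, with positive probability,
$\xi_n\ge\beta_n+c/\log n$ infinitely often.

\emph{Convergence.} Each $\cZ_h$ is finite, so $\beta_n\to\infty$. For $h\ge2$ and $i\in\cZ_h$,
the reflection principle gives
\[
  \bbP\Bigl(\max_{t\le e^{(i+1)/h}}B(t)\ge\bigl(\sqrt{2h}-2/\sqrt h\bigr)e^{i/(2h)}\Bigr)
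  \lesssim h^{-1/2}e^{-h}.
\]
So only finitely many of these events occur. Let $n$ be large with $\beta_n\le\log n$, and let
$h$ be least with $\beta_n\le\sqrt{2h}$. Then $h\le\log^2n$ and
$\beta_n\ge\sqrt{2h}-1/\sqrt h$. Taking $i=\lfloor h\log n\rfloor$, we get
$\xi_n\le\sqrt{2h}-2/\sqrt h\le\beta_n-1/\log n$. For the $n$ with $\beta_n>\log n$, use the law
of the iterated logarithm.

\emph{Divergence.} If some $\cZ_h$ is infinite, then $\bbP(\xi_n\ge\beta_n+1)\ge c$ for
infinitely many $n$, and Fatou's lemma applies. So assume that all $\cZ_h$ are finite. The pairs
$(h,i)$ with $i\le h^2$ contribute a finite amount to \eqref{eq:seriesB}, and we discard them.
For each other pair with $i\in\cZ_h$, choose $n=n(h,i)$ with $\lfloor h\log n\rfloor=i$ and
$\beta_n\le\sqrt{2h}$. Let
\[
  A_{h,i}=\bigl\{\sqrt{2h+2}\le\xi_n\le\sqrt{2h+4}\bigr\}.
\]
Since $h\le\log n$, this event implies $\xi_n\ge\beta_n+c/\log n$. Also
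$\bbP(A_{h,i})\asymp h^{-1/2}e^{-h}$, so the probabilities have infinite sum.

Take $A=A_{h,i}$ and $A'=A_{h',i'}$ with $h\ge h'$, at times $n$ and $n'$. The correlation of
$\xi_n$ and $\xi_{n'}$ is $e^{-t/2}$, where $t=|\log n-\log n'|$. If $t>2\log(2h)$, then on
$[0,\sqrt{2h+4}]^2$ the joint density is at most a constant times the product of the marginal
densities. Hence $\bbP(A\cap A')\lesssim\bbP(A)\bbP(A')$ in this case. For any $t$,
\[
  \bbP(A\cap A')\le\bbP\bigl(\xi_n+\xi_{n'}\ge2\sqrt{2h'+2}\bigr)
  \lesssim\bbP(A')e^{-ch'\min\{t,1\}},
\]
and also $\bbP(A\cap A')\le\bbP(A)\lesssim\bbP(A')e^{-(h-h')}$. Take the geometric mean of these
two bounds. For fixed $h$, each interval $[i/h,(i+1)/h)$ contains at most one of the chosen
values of $\log n$. So the sum of $\bbP(A\cap A')$ over all $A$ with $h\ge h'$ and
$t\le2\log(2h)$ is at most
\[
  C\,\bbP(A')\sum_{h\ge h'}e^{-(h-h')/2}\bigl(h/h'+h\log(2h)e^{-ch'}\bigr)\lesssim\bbP(A').
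\]
Thus the number $Z$ of events with $h\le h_0$ that occur satisfies
$\bbE Z^2\lesssim(\bbE Z)^2+\bbE Z$. By the Paley--Zygmund inequality,
$\bbP(Z\ge\bbE Z/2)\ge c$ for large $h_0$. Since $\bbE Z\to\infty$ as $h_0\to\infty$, infinitely
many events occur with positive probability.
\end{proof}

\section{Covering compact sets}\label{sec:cover}

We treat (S) and (C) together. In (C), define $\ell(k)$ by
$N^{-\ell(k)-1}<r_k\le N^{-\ell(k)}$. The base $N$ digits then play the role of symbols, and
they satisfy \eqref{eq:mix}. Changing finitely many radii affects neither the covering set nor
the finiteness of the energy, so we assume $r_1\le N^{-3}$. A \emph{cell} of generation $n$ is
the set of points with given first $n$ digits.

Put $c_k(y)=\mu(B_k(y))$. In both settings $\mu$ is doubling, $T$ is $N$-Lipschitz, and
$C^{-\ell(k)}\le c_k(y)\lesssim\theta^{\ell(k)}$. If $d(x,y)<r_k$, then
$\mu(B_k(x)\cap B_k(y))\ge c_k(y)/2$. So $H\ge H_0/2$, where
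\[
  H_0(x,y)=\sum_kc_k(y)\one\{d(x,y)<r_k\}.
\]
A ball of radius $r\le3N^{-n}$ meets a bounded number of cells of generation $\min\{j,n\}$.
Hence, by \eqref{eq:mix}, for $j\ge1$
\begin{equation}\label{eq:overlap}
  \mu\bigl(B(x,r)\cap T^{-j}B(y,r)\bigr)\lesssim
  \theta^{\min\{j,n\}}\mu(B(y,r))\,\one\{d(T^jx,y)<2N^jr\}.
\end{equation}

\subsection{Properties of measures of finite energy}

Short returns of the orbit are controlled by the sums
\[
  V_j(z,y)=\sum_kc_k(y)\one\{d(z,y)<N^{j+4}r_k\},\qquad V_j(y)=V_j(T^jy,y).
\]
Let $X_A=\{y:V_j(y)\le Aj\text{ for all }j\ge1\}$. Every $k$ with $\ell(k)\le j$ contributes to
$V_j(y)$. So for $y\in X_A$,
\begin{equation}\label{eq:growth}
  \sum_{\ell(k)\le j}c_k(y)\le Aj\qquad\text{and}\qquad\sum_k\ell(k)^{-3}c_k(y)\le2A.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $\nu$ be a probability measure with $\iint e^{\beta H_0}d\nu\,d\nu<\infty$ for some
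$\beta>0$. There is $C$ such that, for all $z\in X$, $j\ge1$ and $t\ge1$,
\[
  \nu\{y:V_j(z,y)>t\}\le C^je^{-\beta t/4}.
\]
Moreover, $\nu(\bigcup_AX_A)=1$.
\end{lemma}

\begin{proof}
Put $h_n(y)=\sum_{k\le n}c_k(y)$. If a set $E$ has diameter less than $r_n$ and $h_n\ge t/2$ on
$E$, then $H_0\ge t/2$ on $E\times E$, and so $\nu(E)\lesssim e^{-\beta t/4}$. We cover
$\{y:V_j(z,y)>t\}$ by $C^j$ such sets.

By doubling there is $G=C^j$ such that $G^{-1}\le c_k(y)/c_k(z)\le G$ whenever
$d(z,y)<N^{j+4}r_k$. Let $n_i$ be the least $n$ with $h_n(z)\ge it/(2G)$, when there is one.
Suppose that $V_j(z,y)>t$, and let $n$ be least with $h_n(y)>t$. Then $d(z,y)<N^{j+4}r_n$ and
$t/G<h_n(z)\le2Gt$. Put $i=\lfloor2Gh_n(z)/t\rfloor\in[2,4G^2]$. Then $n_i\le n$ and
$h_n(z)-h_{n_i}(z)<t/(2G)$. It follows that
\[
  h_{n_i}(y)>t/2\qquad\text{and}\qquad y\in B(z,N^{j+4}r_{n_i}).
\]
This ball is a union of $O(N^j)$ sets of diameter less than $r_{n_i}$, which proves the first
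claim.

The map $T^j$ has at most $N^j$ fixed points. For each $y$, the nearest one $z$ satisfies
$d(z,y)\le d(T^jy,y)$, and so $V_j(y)\le V_j(z,y)$. Hence
$\nu\{y:V_j(y)>Aj\}\le(NC)^je^{-\beta Aj/4}$, which is summable for large $A$. Each $V_j(y)$ is
also finite for $\nu$-almost every $y$. The second claim follows from the Borel--Cantelli lemma.
\end{proof}

\subsection{Finite energy prevents covering}

\begin{proposition}\label{prop:noncover}
If a compact set $K$ carries a probability measure $\nu$ of finite energy, then
$K\not\subset\limsup_kB_k(T^k\bo)$ with positive probability.
\end{proposition}

\begin{proof}
If $\nu$ has an atom $y$, then $\sum_kc_k(y)=H(y,y)<\infty$, and almost surely $y$ is not
covered. So assume that $\nu$ has no atoms.

\emph{Step 1: reductions.} Replace $r_k$ by $\max\{r_k,N^{-\lceil A_1\log(k+1)\rceil}\}$. This
enlarges the targets and, for large $A_1$, changes $H$ by a bounded amount. Lemma~\ref{lem:tail}
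applies with $\beta=1/2$, so $\nu(X_A)>0$ for some $A$. By \eqref{eq:growth},
$kC^{-\ell(k)}\le A\ell(k)$. Hence $\ell(k)\asymp\log k$ for $k\ge2$.

Let $J\ge A$ be a large integer, to be fixed in Step 3. Periodic points have $\nu$-measure zero.
So there is a compact set $K'\subset K\cap X_A$ of positive measure with
$T^jK'\cap K'=\emptyset$ for $1\le j\le J$. Take $k_0$ so large that the distance between
$T^jK'$ and $K'$ exceeds $2N^jr_{k_0}$ for these $j$.

Let $D_k(x)$ be the union of the cells of generation $g_k=\lceil A_2\log k\rceil$ that meet
$B_k(x)$. We choose $A_2$, independently of $J$, so that $g_k\ge\ell(k)$ and
$\mu(D_k(x)\setminus B_k(x))\le k^{-2}$ for $k\ge2$. Put
\[
  E_n(x)=\{T^k\bo\notin D_k(x)\text{ for }k_0\le k\le n\}.
\]

\emph{Step 2: avoidance probabilities.} We follow the Boppana--Spencer proof of Janson's
inequality \cite{BS89}. Fix $x,y\in K'$. Put $D_k=D_k(x)\cup D_k(y)$ for $k\ge k_0$, and
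$D_k=\emptyset$ otherwise. Let $E_n=E_n(x)\cap E_n(y)$ and
$\gamma_k=\bbP(T^k\bo\in D_k\mid E_{k-1})$. There is $\delta>0$ with
$\mu(D_k)+\theta^{g_k}\lesssim k^{-2\delta}$. We claim that, if $k_0$ is large,
\begin{equation}\label{eq:hazard}
  (1-Ck^{-\delta})\mu(D_k)-C\sum_{0<j<2g_k}\mu(D_{k-j}\cap T^{-j}D_k)
  \le\gamma_k\le(1+Ck^{-\delta})\mu(D_k).
\end{equation}
Write $g=g_k$, and assume inductively that $\gamma_i\le2\mu(D_i)$ for $i<k$. Then
$\bbP(E_{k-4g})\le(1+Ck^{-\delta})\bbP(E_{k-1})$. The event $E_{k-2g}$ depends on the first
$k-g$ digits only, so \eqref{eq:mix} gives
\[
  \bbP(E_{k-2g}\cap T^{-k}D_k)=(1+O(k^{-\delta}))\,\bbP(E_{k-1})\,\mu(D_k).
\]
This proves the upper bound and continues the induction. For the lower bound we subtract, for
$0<j<2g$, the probability of $E_{k-4g}\cap T^{-(k-j)}(D_{k-j}\cap T^{-j}D_k)$. By
\eqref{eq:mix}, this is at most $C\,\bbP(E_{k-1})\,\mu(D_{k-j}\cap T^{-j}D_k)$.

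By \eqref{eq:growth}, the sums $\sum_kk^{-\delta}\mu(D_k)$ and $\sum_k\gamma_k^2$ are bounded
uniformly in $x,y\in K'$. Since $\bbP(E_n)=\prod_{k\le n}(1-\gamma_k)$, the case $x=y$ gives
\[
  \bbP(E_n(x))\gtrsim\exp\Bigl(-\sum_{k=k_0}^nc_k(x)\Bigr).
\]
For general $x,y$ put
\[
  U_j(x,y)=\sum_kc_k(y)\one\{d(T^jx,y)<2N^jr_k\}\le V_j(T^jx,y).
\]
We bound the overlaps in \eqref{eq:hazard} by \eqref{eq:overlap} with $r=r_{k-j}$, noting that
$j<2g_k\lesssim\ell(k-j)$. Replacing cells by balls costs $O(\sum_kg_kk^{-2})$. After this, the
terms with $j\le J$ vanish. The overlaps of $x$ with itself, and of $y$ with itself, have a
bounded sum because $x,y\in X_A$. We obtain
\begin{equation}\label{eq:pair}
  \frac{\bbP(E_n(x)\cap E_n(y))}{\bbP(E_n(x))\,\bbP(E_n(y))}\lesssim
  \exp\Bigl(H(x,y)+C_1\sum_{j>J}\theta_1^j\bigl(U_j(x,y)+U_j(y,x)\bigr)\Bigr),
\end{equation}
where $C_1$ and $\theta_1<1$ do not depend on $J$.

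\emph{Step 3: the right side of \eqref{eq:pair} is integrable.} Let $U(x,y)$ be the supremum of
those numbers $U_j(x,y)$ and $U_j(y,x)$, $j>J$, that exceed $j^2$. Put $U=0$ if there are none.
By Lemma~\ref{lem:tail},
\[
  (\nu\times\nu)(U>t)\le2\sum_jC^je^{-\max\{t,j^2\}/8}\lesssim e^{-t/16},
\]
so $e^{U/20}$ is integrable. The second term in the exponent of \eqref{eq:pair} is at most
$C+C\theta_1^JU$, with $C$ independent of $J$.

Next we show that $H$ is small compared with $U$ whenever $U>0$. Each of the conditions
$d(x,y)<2r_k$ and $d(T^jx,y)<2N^jr_k$ defines an initial segment of indices $k$, and together
they imply $d(T^jy,y)<4N^jr_k$. Therefore
\[
  \min\{H(x,y),U_j(x,y)\}\le V_j(y)\le Aj,
\]
and the same holds with $x$ and $y$ exchanged. If $U>0$, then for some $j>J$ one of $U_j(x,y)$,
$U_j(y,x)$ exceeds $j^2>Aj$. Hence $H\le Aj\le AU/J$. For large $J$, the right side of
\eqref{eq:pair} is thus at most $C(e^H+e^{U/20})$ on $K'\times K'$.

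\emph{Step 4: the second moment.} Let $Z_n=\int_{K'}\one_{E_n(x)}\bbP(E_n(x))^{-1}d\nu(x)$. Then
$\bbE Z_n=\nu(K')$ and $\sup_n\bbE Z_n^2<\infty$, so $\inf_n\bbP(Z_n>0)>0$. If $Z_n>0$, the
balls $B_k(T^k\bo)$ with $k_0\le k\le n$ do not cover $K'$. By compactness, with positive
probability the balls with $k\ge k_0$ do not cover $K'$.
\end{proof}

\subsection{Comparison with a Poisson covering}

Let $\fm$ be a finite measure on a finite family of subsets of $X$. Take an independent Poisson
number of copies of each set $S$, with mean $\fm(\{S\})$. Let $u_K(\fm)$ be the probability that
these sets fail to cover $K$.

\begin{lemma}\label{lem:compare}
If $\fm\{S:S\supset E\}\ge\fm'\{S:S\supset E\}$ for every non-empty $E\subset X$, then
$u_K(\fm)\le u_K(\fm')$.
\end{lemma}

\begin{proof}
Let $E_t$ be the uncovered part of $K$ for the intensity $\fm_t=t\fm+(1-t)\fm'$. For a Poisson
variable $Z$, the derivative of $\bbE f(Z)$ with respect to its mean is $\bbE(f(Z+1)-f(Z))$.
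Hence
\[
  \frac d{dt}u_K(\fm_t)=-\bbE\bigl(\one\{E_t\ne\emptyset\}\,(\fm-\fm')\{S:S\supset E_t\}\bigr)\le0.
  \qedhere
\]
\end{proof}

The next lemma is the classical argument of the first uncovered point
\cite{Kah90,Lyo92,BPP95}.

\begin{lemma}\label{lem:first}
Suppose that $K$ is linearly ordered and that each set of the family meets $K$ in an interval.
If $u_K(\fm)>0$, there is a probability measure $\nu$ on $K$ with
\[
  \iint\exp\bigl(\fm\{S:x,y\in S\}\bigr)\,d\nu(x)d\nu(y)\le2/u_K(\fm).
\]
\end{lemma}

\begin{proof}
The family is finite, so we may replace $K$ by a finite subset without changing $u_K(\fm)$. Let
$\nu'(x)$ be the probability that $x$ is the first uncovered point. For $x\le y$, this event is
independent of the sets that contain $y$ but not $x$. Computing the probability that $y$ is
uncovered, we get
\[
  e^{-\fm\{S:\,y\in S\}}=\sum_{x\le y}\nu'(x)\,e^{-\fm\{S:\,y\in S,\ x\notin S\}}.
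\]
That is, $\sum_{x\le y}\nu'(x)e^{\fm\{S:\,x,y\in S\}}=1$. Sum against $\nu'(y)$, use symmetry,
and take $\nu=\nu'/u_K(\fm)$.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $K$ be compact. If $K\not\subset\limsup_kB_k(T^k\bo)$ with positive probability, then $K$
carries a probability measure of finite energy.
\end{proposition}

\begin{proof}
In (S) we order $K$ lexicographically. In (C) we may assume that $K$ lies in an arc of length
$1/4$, and we use the order of this arc. Then every target meets $K$ in an interval. There is
$\epsilon>0$ such that, for all large $n_0$, the targets with $\ell(k)\ge n_0$ fail to cover $K$
with probability at least $2\epsilon$.

\emph{Step 1: discretisation.} Let $\ell(k)=n\ge n_0$. In (S) put $B_k'(z)=B_k(z)$. In (C) let
$B_k'(z)$ be the open arc whose centre is $z$ truncated to $2n$ digits, and whose radius is the
largest multiple of $n^{-3}N^{-n}$ not exceeding $r_k-N^{-2n}$. Then $B_k'(z)\subset B_k(z)$,
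the set $B_k'(z)$ depends only on the first $2n$ digits of $z$, and
\begin{equation}\label{eq:round}
  \mu\{z:x,y\in B_k'(z)\}\ge\mu(B_k(x)\cap B_k(y))-Cn^{-3}c_k(y).
\end{equation}
The set $\ell^{-1}(n)$ splits into at most $n^3$ intervals $I$, on each of which the map $B_k'$
is a fixed map $B_I'$. We discard the intervals with $\#I<n^{15}$. The sum of $c_k(y)$ over the
discarded $k$, and over those with $\ell(k)<n_0$, is bounded uniformly in $y$.

\emph{Step 2: independent clusters.} For a remaining interval $I$, put $L=n^4$. Choose $z$
according to $\mu$ and let $S_i=B_I'(T^iz)$ for $0\le i<L$. We call $\bigcup_iS_i$ a
\emph{cluster} of type $I$.

Take $b_I=\lfloor\#I/(L+3n)\rfloor$ disjoint blocks $[t,t+L+3n)$ in $I$. In each block keep only
the times $t+n,\dots,t+n+L-1$. The corresponding sets $B_I'(T^k\bo)$ form a cluster, which
depends only on the digits of $\bo$ in positions $t+n+1,\dots,t+L+3n-1$. These positions are
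separated from those of all earlier blocks by a gap of at least $n$. By \eqref{eq:mix}, the
conditional law of the cluster, given all earlier ones, is at least $1-C\theta^n$ times its
unconditional law. So on an extended probability space we can mark the blocks independently,
each with probability $1-C\theta^n$, in such a way that the marked blocks carry independent
clusters with the unconditional laws.

Take also independent Poisson variables with means $(1-n^{-3})b_I$. By Chebyshev's inequality,
such a variable exceeds the number of marked blocks in $I$ with probability
$\lesssim n^6/b_I\lesssim n^{-5}$. The sum of these probabilities over all $I$ is less than
$\epsilon$ if $n_0$ is large. Hence, for every $n_1$, the intensity
\[
  \fm_{n_1}=\sum_I(1-n^{-3})b_I\ \bbE\,\delta_{\bigcup_iS_i},
\]
where the sum is over the intervals with $n_0\le n\le n_1$, satisfies
$u_K(\fm_{n_1})\ge\epsilon$.

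\emph{Step 3: splitting the clusters.} Let $Y_i=\#\{i':S_{i'}\cap S_i\ne\emptyset\}\ge1$, and put
\[
  \fm_{n_1}'=\sum_I(1-n^{-3})b_I\ \bbE\sum_{i<L}Y_i^{-1}\delta_{S_i}.
\]
If $E\ne\emptyset$, the sets $S_i$ that contain $E$ all meet one another. So
\[
  \sum_iY_i^{-1}\one\{S_i\supset E\}\le\one\Bigl\{\bigcup_iS_i\supset E\Bigr\},
\]
and Lemma~\ref{lem:compare} gives $u_K(\fm_{n_1}')\ge\epsilon$. The functions
$\fm_{n_1}'\{S:x,y\in S\}$ are lower semicontinuous and increase with $n_1$ to a limit
$H'(x,y)$. Let $\nu$ be a weak accumulation point of the measures given by
Lemma~\ref{lem:first}. Then $\nu(K)=1$ and $\iint e^{H'}d\nu\,d\nu\le2/\epsilon$.

\emph{Step 4: comparison of the kernels.} Put
\[
  e_k(y)=\ell(k)^{-3}+\sum_{j\ge1}\theta^j\,\one\{d(T^jy,y)<N^{j+4}r_k\}\le C.
\]
If $y\in S_i$ and $S_{i'}$ meets $S_i$, then $T^iz$ and $T^{i'}z$ both lie in $B(y,3N^{-n})$. By
\eqref{eq:overlap}, doubling, and the bound $L\theta^n\lesssim n^{-3}$, we get for every
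$k\in I$ and $i<L$
\[
  \bbE(Y_i-1;\ y\in S_i)\lesssim c_k(y)e_k(y).
\]
Combined with \eqref{eq:round}, this gives two lower bounds. First, if $d(x,y)<r_k$, then
$\bbP(x,y\in S_i)\ge c_k(y)/3$ for large $n_0$, and the Cauchy--Schwarz inequality gives
\[
  \bbE(Y_i^{-1};\ x,y\in S_i)\ge\frac{\bbP(x,y\in S_i)^2}{\bbE(Y_i;\ y\in S_i)}\gtrsim c_k(y).
\]
Second, since $Y^{-1}\ge1-(Y-1)$, we always have
\[
  \bbE(Y_i^{-1};\ x,y\in S_i)\ge\mu(B_k(x)\cap B_k(y))-Cc_k(y)e_k(y).
\]
Average these bounds over $k\in I$, and use $(1-n^{-3})b_IL\ge(1-Cn^{-3})\#I$. We obtain
\[
  H'\ge cH_0-C\qquad\text{and}\qquad H'(x,y)\ge H(x,y)-C-C\sum_kc_k(y)e_k(y).
\]
By the first inequality and Lemma~\ref{lem:tail}, $\nu(X_A)>0$ for some $A$. For $y\in X_A$ we
have $\sum_kc_k(y)e_k(y)\le2A+A\sum_jj\theta^j$. By the second inequality, the restriction of
$\nu$ to $X_A$ has finite energy.
\end{proof}

\section{Covering for Bernoulli measures}\label{sec:bernoulli}

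Let $\mu$ be a Bernoulli measure in the setting (S). Put
$h(w)=\sum_{j\le|w|}M_j\mu[w|_j]\ge\Gamma_{|w|}$, so that $H(x,y)=h(x\wedge y)$. Call
$x\in\Sigma$ \emph{simple} if $\pi^{-1}(\pi x)=\{x\}$.

Let $\mathcal O$ be the closed set of those $x$ for which $\pi x=\pi y$ for some $y$ with
$y_1\ne x_1$. A point whose orbit avoids $\mathcal O$ is simple. The fibres of $\pi$ are finite,
and
\[
  \#\pi^{-1}(\pi x)\ge\#\pi^{-1}(\pi\sigma x)+\one_{\mathcal O}(x).
\]
So every orbit visits $\mathcal O$ only finitely often. In particular, $\mathcal O$ contains no
fixed point. By Poincar\'e recurrence, every invariant probability measure is carried by simple
points.

\begin{proposition}\label{prop:bernoulli}
If the condition in Theorem~\ref{thm:C} holds, no probability measure on $\Sigma$ has finite
energy. If it fails, some probability measure of finite energy gives positive mass to the simple
points.
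\end{proposition}

\subsection{The case \texorpdfstring{$m\ge2$}{m>=2}}

Let $\Sigma'$ be the set of sequences that use only the $m$ least likely symbols. The uniform
Bernoulli measure on $\Sigma'$ is invariant, and its energy is
\begin{equation}\label{eq:unif}
  1+\sum_{n\ge1}(e^{\Gamma_n}-e^{\Gamma_{n-1}})m^{-n}=(1-1/m)\sum_{n\ge0}m^{-n}e^{\Gamma_n}.
\end{equation}
This proves the second claim.

Now suppose that the series diverges, so that $\limsup\Gamma_n/n>0$, and that $\nu$ has finite
energy. By Lemma~\ref{lem:tail} and \eqref{eq:growth}, $h(y|_n)=O(n)$ for $\nu$-almost every
$y$. If $y$ has infinitely many symbols of probability greater than $p_{\min}$, then
$h(y|_n)/\Gamma_n\to\infty$, which is incompatible with this bound. So $\nu(u\Sigma')>0$ for
some word $u$, and we may assume that $\nu$ is carried by $u\Sigma'$. This set meets at most
$m^n$ cylinders of length $n$, so $(\nu\times\nu)(|x\wedge y|\ge n)\ge m^{-n}$. The energy of
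$\nu$ is therefore at least \eqref{eq:unif}, a contradiction.\qed

\subsection{The case \texorpdfstring{$m=1$}{m=1}}

Label the symbols so that $p_1=p_{\min}$ and $p_2=\tau p_1$.

Suppose that $n_i\to\infty$ and $\tau^i\Gamma_{n_{i+1}}\le C\log n_i$. We may assume that
$n_1\ge2$ and $n_{i+1}\ge4n_i$. Indeed, start from a large $i_1$, and let $i_{k+1}$ be the first
$i>i_k$ with $n_i\ge4n_{i_k}$. Then
$\tau^k\Gamma_{n_{i_{k+1}}}\le C\log n_{i_{k+1}-1}\le C\log(4n_{i_k})$.

Choose independent uniform integers $t_i\in(n_i/2,n_i]$. Let $x^{(r)}$ have the symbol $2$ at the
positions $t_i$ with $i>r$, and the symbol $1$ elsewhere. Consider two independent copies of
$x^{(r)}$ whose first differing position variable is $t_{i+1}$. For $i>r$ this has probability
at most $2/n_i$. In this event, if $r$ is large,
\[
  H\le\tau^{i-r}\Gamma_{n_{i+1}}\le\tfrac12\log n_i.
\]
Since $\sum_in_i^{-1/2}<\infty$, the law of $x^{(r)}$ has finite energy.

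The orbit of $x^{(0)}$ visits $\mathcal O$ finitely often. So for large $r$, with positive
probability, $\sigma^nx^{(r)}=\sigma^nx^{(0)}\notin\mathcal O$ for all $n\ge n_r$. For $n<n_r$,
the point $\sigma^nx^{(r)}$ begins with $n_r$ ones. It lies outside $\mathcal O$ for large $r$,
because $\mathcal O$ is closed and does not contain $111\cdots$. Hence $x^{(r)}$ is simple with
positive probability.

Conversely, let $\nu$ have finite energy. We must find a sequence $(n_i)$ as in (ii). If
$\Gamma_n$ is bounded, any sufficiently fast sequence will do. Otherwise $\nu$ has no atoms, so
$\nu$-almost every $y$ has symbols other than $1$ at infinitely many positions
$t_1<t_2<\cdots$. Put $L_j=\log(t_j+1)$. For a word $w$ that ends with its $j$th symbol other
than $1$, put $\mathcal L(w)=L_1+\dots+L_j$. For large $A$,
\[
  \sum_we^{-A\mathcal L(w)}\le\sum_{j\ge1}\Bigl(N\sum_{t\ge1}(t+1)^{-A}\Bigr)^j<\infty.
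\]
Let $w^*$ be the shortest word among $w,w1,w11,\dots$ with $h(w^*)>2A\mathcal L(w)$. Finite
energy gives $\nu[v]\lesssim e^{-h(v)/2}$ for every word $v$, so $\sum_w\nu[w^*]<\infty$. By the
Borel--Cantelli lemma, there is a $y$ as above such that for all $j$
\begin{equation}\label{eq:path}
  \tau^j(\Gamma_{t_{j+1}-1}-\Gamma_{t_j-1})\le h(y|_{t_{j+1}-1})\lesssim L_1+\dots+L_j.
\end{equation}

Put $j_1=1$, let $j_{i+1}$ be the least $j$ with $L_j\ge2\tau L_{j_i}$, and let
$n_i=t_{j_i}-1$. Suppose that $j_i\le j<j_{i+1}$. The terms $L_{j_1},\dots,L_{j_i}$ have sum at
most $2L_{j_i}$, and each of the other $j-i$ terms on the right of \eqref{eq:path} is at most
$2\tau L_{j_i}$. Therefore
\[
  \Gamma_{n_{i+1}}-\Gamma_{n_i}\lesssim L_{j_i}\sum_{j\ge i}(1+j-i)\tau^{-j}
  \lesssim\tau^{-i}L_{j_i}.
\]
The right side at least doubles when $i$ increases by one. Summing gives
$\tau^i\Gamma_{n_{i+1}}\lesssim L_{j_i}=\log(n_i+2)$, as required.\qed

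\section{Completing the proofs}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that the series converges, and let $\mathcal U$ be as in Proposition~\ref{prop:upper}.
The closed neighbourhoods of the sets $\pi[u]$, $u\in\mathcal U$, of radius $b\diam\pi[u]$ cover
$\widehat R(\bo,\ell)\supset R(\bo,\ell)$. So both sets have zero $\cH^s$-measure.

Suppose that the series diverges. For a word $u$ let
\[
  \Xi(u)=\lim_{k_0\to\infty}\ \sup_{k_1}\ \cM\Bigl([u]\cap\bigcup_{k=k_0}^{k_1}[\bo_k]\Bigr).
\]
Take $\rho$ from Proposition~\ref{prop:lower} with $u_0=u$. By Lemma~\ref{lem:energy} and the
Cauchy--Schwarz inequality,
\[
  \bbE\,\cM\Bigl(\bigcup_{\rho(w)>0}[uw]\Bigr)\gtrsim
  \lambda_u^s\,\frac{(\bbE\bar\rho(\emptyset))^2}{\bbE I(\rho)}\gtrsim\lambda_u^s .
\]
By bounded convergence $\bbE\,\Xi(u)\ge c\lambda_u^s$, with $c$ independent of $u$. The variable
$\Xi(u)$ is tail measurable, so it equals its mean almost surely. Lemma~\ref{lem:cantor}, applied
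to the sets $U_k=\bigcup_{i\ge k}[\bo_i]$, now gives $\cH^s(R(\bo,\ell))=\infty$. The same then
holds for the larger set $\widehat R(\bo,\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Combine \eqref{eq:net}, \eqref{eq:fubini} and Proposition~\ref{prop:full}. If $\varsigma=0$, then
$\mu[x|_n]=N^{-n}$, and $\mathcal D$ is empty or equal to $\Sigma$ according as
$\sum_nM_nN^{-n}$ converges or diverges. In the null case the maximal cylinders among $[\bo_k]$,
$k\ge k_0$, satisfy $\sum\lambda_u^{s_0}=\bbQ_0(\bigcup_{k\ge k_0}[\bo_k])\to0$. So
$\widehat R(\bo,\ell)$ is also null, as in the previous proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D} and Corollary~\ref{cor:shepp}]
Since $K$ is compact and the targets are open, covering $K$ is a Borel event, and it is a tail
event. The theorem follows from Propositions~\ref{prop:noncover} and~\ref{prop:cover}.

In (C), with $l_k=2r_k$, we have $H(x,y)=\sum_k\max\{l_k-d(x,y),0\}+O(1)$. By Kahane's theorem
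\cite{Kah90}, the circle carries no probability measure of finite energy for this kernel exactly
when independent uniform arcs of lengths $l_k$ cover it almost surely. By Shepp's theorem
\cite{She72}, this is equivalent to \eqref{eq:shepp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If the condition holds, Proposition~\ref{prop:bernoulli} and Theorem~\ref{thm:D} give
$\cR(\bo,\ell)=\Sigma$ almost surely. If it fails, some compact set of simple points carries a
probability measure of finite energy. Then almost surely some simple point $x$ lies outside
$\cR(\bo,\ell)$, and $\pi x\notin R(\bo,\ell)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
The hypothesis says that $\limsup_n\frac1n\log M_n=\alpha$. Let $0<s<s_0$. If $s<s(\alpha)$, then
$\Pi(t)+t\alpha>0$ for all $t\in[0,1]$. So $\alpha>\alpha(s)$ by \eqref{eq:alphas}, and
\eqref{eq:seriesA} diverges. If $s>s(\alpha)$, then $\Pi(t)+t\alpha<0$ for some $t\in(0,1]$. So
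$\alpha<\alpha(s)$, and \eqref{eq:seriesA} converges. Theorem~\ref{thm:A} gives the dimension.

If $\alpha>\alpha_1$, then $M_n\ge e^{\alpha_1n}$ infinitely often, and the series in
Theorem~\ref{thm:B} is infinite.

If $\alpha<\alpha_2$, then $\Gamma_n$ is bounded, and the condition in Theorem~\ref{thm:C} fails.
If $\alpha>\alpha_2$, then $\Gamma_n\ge e^{cn}$ infinitely often. The condition then holds, since
its failure implies $\Gamma_n=O(n)$ in case (i) and $\Gamma_n=O(\log n)$ in case (ii).
\end{proof}

\end{document}
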